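\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\dd}{\mathrm{d}}

\title{A hypergeometric count of the solutions\\ to the planar $L_p$ dual Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We find the exact number of solutions to the isotropic $L_p$ dual Minkowski
problem in the plane, for all real $p$ and $q$. The count is governed by a
period function $\Theta$, which is not always monotonic. We prove that
$\Theta$, unless constant, has at most one critical point, and we use an
explicit hypergeometric expression of $\Theta$ to decide when it has one. The
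same result proves the conjecture of D\'iaz, Harman, Howe and Thompson on
isoperimetric regions in sectors with a power density.
\end{abstract}

The $L_p$ dual Minkowski problem was introduced by Lutwak, Yang and
Zhang~\cite{LYZ18}; for $p=0$ it is the dual Minkowski problem
of~\cite{HLYZ16}. In the plane and with constant data, it asks for the convex
bodies whose support function $u>0$ satisfies
\begin{equation}\label{eq:main}
u^{1-p}\,(u^2+u'^2)^{(q-2)/2}\,(u''+u)=1 .
\end{equation}
Counting these bodies amounts to counting the solutions of $\Theta(t)=\pi/k$,
where $k$ is a positive integer and $\Theta$ is the half-period function
of~\eqref{eq:main}. For $q=2$ this was done by Andrews~\cite{An03}, who showed
that $\Theta$ is monotonic, extending work of Abresch and Langer~\cite{AbLa86}.
For $p=0$, Liu and Lu~\cite{LiuLu22} settled the range $0<q\leq 4$, with the
help of numerical estimates, and improved the nonuniqueness result
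of~\cite{HuJi19} for $q>4$. Li and Wan~\cite{LiWa22} classified solutions for
general $(p,q)$ by finding the limits and the symmetries of $\Theta$, and by
proving its monotonicity in part of the parameter plane. However, $\Theta$
fails to be monotonic on an unbounded set of parameters, and there its limits
give only a lower bound for the number of solutions. As far as we know, the
exact number has remained open, already for $p=0$ and $q>4$.

Here we determine the variations of $\Theta$ for all $(p,q)$
(Theorem~\ref{thm:shape}) and deduce the exact count
(Theorem~\ref{thm:count}). We borrow the strategy that Bostan and
Yurkevich~\cite{BoYu22} applied to the isoperimetric ratio of Clifford tori:
identify the function as a hypergeometric one, then control the sign of its
derivative through an exact identity. In our case, an identity for the second
derivative leaves room for at most one critical point, and the closed form
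(Theorem~\ref{thm:closed}) tells whether that point exists. A second
consequence is the solution of the isoperimetric problem in planar sectors with
density $r^\alpha$ (Theorem~\ref{thm:sector}).

\smallskip
We first recall the reduction to $\Theta$, which goes back
to~\cite{An03,LiuLu22,LiWa22}, in coordinates that suit us. At an extremum of
$u$ we have $u''=u^{1+p-q}-u$, from which one sees that positive periodic
solutions are constant if $p\geq q$. From now on, $\ell:=q-p>0$. Put
\[
\psi=\arctan(u'/u),\qquad \lambda=u^{-p}(u^2+u'^2)^{q/2},
\qquad\text{so that}\qquad u^{\ell}=\lambda\cos^q\psi .
\]
These formulas identify the positive solutions of~\eqref{eq:main} with the
solutions of
\begin{equation}\label{eq:system}
\psi'=\frac{1-\lambda}{\lambda},\qquad \lambda'=(q-p\lambda)\tan\psi
\qquad\quad(\lambda>0,\ |\psi|<\pi/2).
\end{equation}
A periodic orbit meets the line $\lambda=1$, and $q-p\lambda$ never changes
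sign along an orbit. Hence $\lambda$ stays in the interval
$J=\{\lambda>0: q-p\lambda>0\}$. There, \eqref{eq:system} has the first
integral
\[
t=V(\lambda)-\log\cos\psi,\qquad\text{where}\qquad
V(\lambda)=\int_1^\lambda\frac{(s-1)\,\dd s}{s\,(q-ps)} .
\]
The function $V$ has a nondegenerate minimum at $1$, has no other critical
point, and tends to $+\infty$ at both ends of $J$. The level $t=0$ is the
solution $u\equiv1$, and each level $t>0$ is one periodic orbit. We denote its
least period by $2\Theta(t)$.

Let $\lambda_-(\tau)<1<\lambda_+(\tau)$ be the solutions of $V(\lambda)=\tau$,
and set
\[
X_\pm=\frac1{\lambda_\pm-1},\qquad B=X_+-X_- .
\]
Taking $\tau=V(\lambda)$ as variable in
$\Theta=\int\dd\lambda/((q-p\lambda)\tan\psi)$, on each side of $\lambda=1$,
gives an Abel integral of the classical kind (compare~\cite[\S12]{LaLi76}):
\begin{equation}\label{eq:abel}
\Theta(t)=\int_0^t\frac{B(\tau)\,\dd\tau}{\sqrt{e^{2(t-\tau)}-1}} .
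\end{equation}
The two branches satisfy one and the same differential equation:
\begin{equation}\label{eq:cubic}
X_\pm'=-f(X_\pm),\qquad X_\pm(0^+)=\pm\infty,\qquad
f(X)=X(X+1)(\ell X-p).
\end{equation}
Let $x_1\leq x_2\leq x_3$ be the roots of $f$. Then $X_+$ decreases to $x_3$
and $X_-$ increases to $x_1$, so $B$ decreases to
\[
\omega:=x_3-x_1=\max\{q,-p,\ell\}/\ell\ \geq 1 .
\]
We set $a=f'(x_1)$, $b=f'(x_3)$ and $c=-f'(x_2)$. These numbers are
nonnegative, and they are positive if $pq\neq0$. They satisfy
$a+b=\ell\omega^2$ and $c=ab/(a+b)$. Up to order, $a,b,-c$ are $-p,q,pq/\ell$.
Therefore
\[
c=\max\Big\{p,\,-q,\,\frac{pq}{p-q}\Big\}
\qquad\text{and}\qquad
\mu:=a+b-c=\frac{p^2-pq+q^2}{q-p}.
\]
Note that $\mu\geq3c$, with equality exactly when $a=b$. We call $(p,q)$
\emph{exceptional} if $a=b=2$, that is, if it is one of $(-2,2)$, $(1,2)$,
$(-2,-1)$.

\smallskip\noindent
Equations~\eqref{eq:abel} and~\eqref{eq:cubic} lead to a closed form. We write
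$G_x(\sigma)=x^{\sigma/x}\,\Gamma(1+\sigma/x)$.

\begin{thm}\label{thm:closed}
If $pq\neq0$, then for all $\sigma>0$,
\[
\sigma\int_0^\infty e^{-\sigma t}\,\Theta(t)\,\dd t=\Phi(\sigma),
\qquad\text{where}\qquad
\Phi=\frac{\pi\omega}{2}\cdot\frac{G_1\,G_a\,G_b}{G_2^2\,G_c}.
\]
\end{thm}

Thus $\Theta$ is a Mellin--Barnes integral in $e^{-t}$, that is, a
hypergeometric function in the sense of Fox. For rational $p$ and $q$ it is a
Meijer $G$-function of a power of $e^{-t}$.

\begin{proof}
Since~\eqref{eq:abel} is a convolution, we transform its two factors. Euler's
Beta integral and the duplication formula give
\[
\int_0^\infty\frac{e^{-\sigma\tau}\,\dd\tau}{\sqrt{e^{2\tau}-1}}
=\frac{\sqrt\pi\;\Gamma(\frac{1+\sigma}2)}{2\,\Gamma(1+\frac\sigma2)}
=\frac\pi2\cdot\frac{G_1(\sigma)}{G_2(\sigma)^2}.
\]
For the factor $B$, let $X=X_\pm(\tau)$ and
\[
\eta=\frac ca\cdot\frac{X-x_1}{X-x_2},\qquad\text{so that}\qquad
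1-\eta=\frac cb\cdot\frac{X-x_3}{X-x_2}.
\]
As $\tau$ runs over $(0,\infty)$, $\eta$ runs over $(c/a,1)$ on one branch and
over $(0,c/a)$ on the other. From~\eqref{eq:cubic} and the partial fraction
decomposition of $1/f$ we get
\[
e^{-\tau}=\Big(\frac{a\eta}{c}\Big)^{1/a}\Big(\frac{b(1-\eta)}{c}\Big)^{1/b},
\qquad
\frac{\dd\eta}{\eta(1-\eta)}=\ell\omega\,(X-x_2)\,\dd\tau .
\]
As $B=|X_+-x_2|+|X_--x_2|$ and $1/a+1/b=1/c$, the two branches add up to
\[
\int_0^\infty e^{-\sigma\tau}B(\tau)\,\dd\tau
=\frac{a^{\sigma/a}\,b^{\sigma/b}}{\ell\omega\,c^{\sigma/c}}
\int_0^1\eta^{\sigma/a-1}(1-\eta)^{\sigma/b-1}\,\dd\eta
=\frac\omega\sigma\cdot\frac{G_a(\sigma)\,G_b(\sigma)}{G_c(\sigma)} .
\qedhere
\]
\end{proof}

We now come to our main result. Its three cases are mutually exclusive,
because $\mu\geq3c$.

\begin{thm}\label{thm:shape}
We have $\Theta(0^+)=\pi/\sqrt\ell$ and $\Theta(\infty)=\pi\omega/2$. If
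$(p,q)$ is exceptional, then $\Theta$ is constant. Otherwise:
\begin{enumerate}
\item[\rm(i)] if $c\geq1$, then $\Theta'>0$ on $(0,\infty)$;
\item[\rm(ii)] if $\mu\leq3$, then $\Theta'<0$ on $(0,\infty)$;
\item[\rm(iii)] if $c<1$ and $\mu>3$, then $\Theta$ has exactly one critical
point in $(0,\infty)$, and it is a nondegenerate maximum.
\end{enumerate}
\end{thm}

\begin{proof}
Since $V''(1)=1/\ell$, we can write $X_\pm=\pm\tau^{-1/2}\chi(\pm\sqrt\tau)$
near $\tau=0$, with $\chi$ analytic and $\chi(0)=(2\ell)^{-1/2}$. Hence
\begin{equation}\label{eq:origin}
\sqrt\tau\,B\ \text{ and }\ X_++X_-\ \text{ are analytic at }\tau=0,
\qquad B^2\sim\frac{2}{\ell\tau}.
\end{equation}
It follows that the normalized function
\begin{equation}\label{def:g}
g(v)=\sqrt{1-v}\cdot B(-\tfrac12\log v)
\end{equation}
is analytic on $(0,1]$, with $g(1)=2/\sqrt\ell$ and $g(0^+)=\omega$. Put
$h=e^{-t}$ and $T(h)=\Theta(t)$. Substituting $v=e^{-2\tau}$
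in~\eqref{eq:abel}, and then $v=h^2/(h^2\cos^2\varphi+\sin^2\varphi)$, we obtain
\begin{equation}\label{eq:T}
T(h)=\int_{h^2}^1\frac{h\,g(v)\,\dd v}{2v\sqrt{(1-v)(v-h^2)}}
=\int_0^{\pi/2}g\Big(\frac{h^2}{h^2\cos^2\varphi+\sin^2\varphi}\Big)\dd\varphi .
\end{equation}
This gives the two limits. In the last integral, the argument of $g$ lies in
$[h^2,1]$ and has positive $h$-derivative for $\varphi>0$. So if $g'$ has one
sign on $(h^2,1)$, then $T'(h)$ has that sign too. Since
$\Theta'(t)=-hT'(h)$, the exceptional case and case~(ii) follow from
Proposition~\ref{prop:g} below.

Assume now that $\mu>3$. By Proposition~\ref{prop:g} there is $v_*\in[0,1)$
such that $g'$ is positive and strictly decreasing on $(0,v_*)$, and negative
on $(v_*,1)$. If $h^2\geq v_*$, then $T'(h)<0$. If $h^2<v_*$, then
$g'(v)<g'(h^2)$ for all $v\in(h^2,1)$, and Lemma~\ref{lem:second} gives
$T''(h)<0$. Consequently, one of the following holds:
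\begin{itemize}
\item[(A)] $\Theta'>0$ on $(0,\infty)$;
\item[(B)] $\Theta$ has exactly one critical point, a nondegenerate maximum,
and there is $\gamma>0$ such that $\Theta'(t)\leq-\gamma e^{-t}$ for large $t$.
\end{itemize}

We decide between them with the closed form. Let $pq\neq0$ and
$\sigma_0=\min\{1,a,b\}$. Theorem~\ref{thm:closed} and an integration by parts
give, for $\sigma>0$,
\begin{equation}\label{eq:laplace}
\int_0^\infty e^{-\sigma t}\,\Theta'(t)\,\dd t=\Phi(\sigma)-\Theta(0^+).
\end{equation}
The right-hand side is holomorphic for $\operatorname{Re}\sigma>-\sigma_0$, and
$\Theta'$ has constant sign near $+\infty$. By Landau's theorem, the abscissa
of convergence of the Laplace transform of such a function is a singular point
of the transform~\cite[Ch.~II, \S5]{Wi41}. So~\eqref{eq:laplace} holds for all
real $\sigma>-\sigma_0$.

If $c\geq1$, then $\sigma_0=1$ and $\Phi>0$ on $(-1,\infty)$. Under~(B), the
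integral in~\eqref{eq:laplace} would tend to $-\infty$ as $\sigma$ decreases to
$-1$. Hence (A) holds.

If $0<c<1$, then $c<\sigma_0$, and the pole of $G_c$ at $-c$ gives
$\Phi(-c)=0$. The integral in~\eqref{eq:laplace} is then negative at
$\sigma=-c$. Hence (B) holds.

Finally, if $pq=0$, then $c=0$, and $x_1$ or $x_3$ is a double root of $f$.
By~\eqref{eq:cubic}, $t\,(B(t)-\omega)$ has a positive limit as $t\to\infty$.
Since $B$ decreases, \eqref{eq:abel} yields
$\Theta(t)\geq B(t)\arccos(e^{-t})>\pi\omega/2$ for large $t$. Thus $\Theta$
exceeds its limit, and (B) holds again.
\end{proof}

For the three exceptional pairs, $\Theta$ equals $\pi/2$ or $\pi$, so every
level $t$ gives a $2\pi$-periodic solution, as is well known. For all other
pairs we obtain the following count.

\begin{thm}\label{thm:count}
Let $p<q$, with $(p,q)$ not exceptional, and let $k\geq1$ be an integer. Up to
rotation, equation~\eqref{eq:main} has at most one positive solution of least
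period $2\pi/k$. It has one if and only if
\[
\begin{array}{ll}
(q-p-1)\,\big(\max\{q,-p\}-2(q-p)\big)>0, & \text{when }k=1,\\[3pt]
q-p>4\ \text{ and }\ pq+q-p>0, & \text{when }k=2,\\[3pt]
q-p>k^2, & \text{when }k\geq3 .
\end{array}
\]
These solutions and $u\equiv1$ are all the positive $2\pi$-periodic solutions.
\end{thm}

In particular, for $q>4$ the planar isotropic dual Minkowski problem ($p=0$)
has exactly $\lceil\sqrt q\,\rceil-1$ solutions up to rotation, the disc
included.

\begin{proof}
We count the solutions of $\Theta(t)=\pi/k$. Let first $k\geq2$, so that
$\pi/k\leq\Theta(\infty)$. By Theorem~\ref{thm:shape}, such a value can only be
taken on the increasing part of $\Theta$. It is therefore taken at most once,
and only if $\Theta(0^+)<\pi/k$, that is, $\ell>k^2$. This condition is also
sufficient when $\pi/k<\Theta(\infty)$, which holds unless $k=2$ and
$p\leq0\leq q$. In that situation, with $\ell>4$, we have
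$\Theta(0^+)<\Theta(\infty)=\pi/2$, so the value $\pi/2$ is taken exactly in
case~(iii). This means that $c=-pq/\ell<1$, or $pq+q-p>0$. The last inequality
is automatic when $pq>0$.

For $k=1$, the stated condition says that $\pi$ lies strictly between
$\Theta(0^+)$ and $\Theta(\infty)$. The claim is then clear in cases~(i)
and~(ii), and also in case~(iii) when $\Theta(0^+)>\pi$. It remains to treat
case~(iii) with $\ell\geq1$. There it suffices to show that $\Theta<\pi$
everywhere, since the stated condition then fails as well.

The polynomial $p^2-pq+q^2-3(q-p)=\ell(\mu-3)$ is convex and vanishes at the
three exceptional pairs. These are the vertices of the triangle
$\{p\geq-2,\ q\leq2,\ q-p\geq1\}$, so $\mu\leq3$ on this triangle. In our case
we thus have $q>2$ or $p<-2$. The map $(p,q)\mapsto(-q,-p)$ replaces $f(X)$ by
$-f(-1-X)$ and leaves $B$ unchanged, so we may assume $q>2$. Also $p\leq c<1$.
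Hence $q-p\lambda>2-\lambda$ for $\lambda>0$, and on $(0,2)\setminus\{1\}$ the
function $V$ is smaller than it is for the pair $(1,2)$. So $|\lambda_\pm-1|$
is larger and $B$ is smaller than for that pair. By~\eqref{eq:abel}, $\Theta$
is smaller than the half-period function of $(1,2)$, which is the constant
$\pi$.
\end{proof}

Our second application concerns the sector $\{0\leq\theta\leq\theta_0\}$, in
which both area and length carry the density $r^\alpha$, with $\alpha>0$, and
the two sides do not count towards the perimeter. D\'iaz, Harman, Howe and
Thompson proved the following~\cite[\S4]{DHHT12}. Isoperimetric regions exist,
and each is bounded by a circular arc centered at the origin, by a semicircle
through the origin with its diameter on one side, or by an \emph{undulary}. The
latter is a nonconstant positive polar graph $r(\theta)$ of constant
generalized curvature, with $r'(0)=r'(\theta_0)=0$. They conjectured that the
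transitions between these shapes occur at
\[
\theta_1=\frac{\pi}{\sqrt{\alpha+1}}\qquad\text{and}\qquad
\theta_2=\frac{\pi(\alpha+2)}{2(\alpha+1)} .
\]
The first value corresponds to an isoperimetric inequality of
McGillivray~\cite{McG21}. We know of no earlier proof of the second.

\begin{thm}\label{thm:sector}
For every $\theta_0>0$, the isoperimetric region of given area is unique up to
the reflection of the sector. It is bounded by a circular arc if
$\theta_0\leq\theta_1$, by a monotonic undulary if
$\theta_1<\theta_0<\theta_2$, and by a semicircle if $\theta_0\geq\theta_2$.
\end{thm}

\begin{proof}
For a polar graph, put $\psi=\arctan(r'/r)$. The generalized curvature is
$(\alpha+1-\psi')\cos\psi/r$. It is positive for the three candidates (for an
undulary, look at a zero of $\psi'$), so we may dilate them to make it equal to
$\alpha+2$. Then
\[
E=r^{\alpha+1}\cos\psi-r^{\alpha+2}
\]
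is constant. Set $q=(\alpha+2)/(\alpha+1)$ and $\lambda=qr/\cos\psi$. We find
\[
\psi'=(\alpha+1)(1-\lambda),\qquad
\lambda'=(\alpha+1)\,\lambda\,(q-\lambda)\tan\psi .
\]
In the variable $(\alpha+1)\theta-\psi$, this is system~\eqref{eq:system} with
$p=1$. An undulary therefore consists of $j\geq1$ congruent monotonic arcs,
each of angle $\Theta(t)/(\alpha+1)$. Evaluating $E$ where $\lambda=1$ gives
$E=E_0e^{-(\alpha+2)t}$, with $E_0=q^{-\alpha-2}(q-1)$. Here $c=1$,
$\ell=1/(\alpha+1)$ and $\omega=\alpha+2$. By Theorem~\ref{thm:shape}(i), the
map $t\mapsto\Theta(t)/(\alpha+1)$ is an increasing diffeomorphism from
$(0,\infty)$ onto $(\theta_1,\theta_2)$.

Let $\mathcal P$ and $\mathcal A$ be the weighted perimeter and area of a
candidate. Integrating the curvature equation against $r^{\alpha+2}\dd\theta$
gives $(\alpha+1)\mathcal P=(\alpha+2)^2\mathcal A$. Hence the scale-invariant
ratio $\mathcal P^{\alpha+2}/\mathcal A^{\alpha+1}$ is a fixed positive
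multiple of $F=\mathcal P-(\alpha+2)\mathcal A$, and it suffices to compare the
values of $F$. For a monotonic undulary of angle $\theta$,
\[
F=E\theta+S(E),\qquad
S(E)=\int_0^\infty r^\alpha\sqrt{\big(1-(r+Er^{-\alpha-1})^2\big)_+}\;\dd r,
\qquad S'(E)=-\theta .
\]
Thus $\dd F/\dd\theta=E$ along this family. The function $S$ is continuous on
$[0,E_0]$ and $S(E_0)=0$. The circular arc $r=1/q$ has $F=E_0\theta_0$. The
semicircle $r=\cos\theta$ has $F=S(0)$, and it fits in the sector when
$\theta_0\geq\theta_2$, because $\theta_2>\pi/2$.

Let $F_*(\theta_0)$ be the value of $F$ for the candidate named in the theorem.
Then $F_*$ is continuous, $F_*(0)=0$, and on the three ranges its derivative is
$E_0$, $E$ and $0$. So $F_*$ is concave and nondecreasing, and it is strictly
concave on $[\theta_1,\theta_2]$. It follows that $F_*(\theta_0)<E_0\theta_0$
for $\theta_0>\theta_1$, that $F_*(\theta_0)<S(0)$ for $\theta_0<\theta_2$, and
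that $F_*(\theta_0)<jF_*(\theta_0/j)$ for $j\geq2$ and $\theta_0/j>\theta_1$.
This rules out every other candidate.
\end{proof}

We still have to establish the properties of $g$ and $T$ used in the proof of
Theorem~\ref{thm:shape}.

\begin{prop}\label{prop:g}
If $(p,q)$ is exceptional, then the function $g$ in~\eqref{def:g} is constant.
Otherwise:
\begin{enumerate}
\item[\rm(a)] if $\mu\leq3$, then $g'>0$ on $(0,1)$, and if $\mu>3$, then
$g'(1)<0$;
\item[\rm(b)] at every $v\in(0,1)$ with $g'(v)\geq0$, we have $g''(v)<0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $N=B^{-2}$, and let $K(v)=-\dd N/\dd v>0$, where $v=e^{-2\tau}$. Since $N$
vanishes at $v=1$,
\[
M(v):=g(v)^{-2}=\frac1{1-v}\int_v^1K(w)\,\dd w .
\]
Differentiating twice gives
\begin{equation}\label{eq:M}
(1-v)M'=M-K,\qquad (1-v)M''=2M'-K' .
\end{equation}
The function $\varepsilon(v)=-vK'(v)/K(v)$ is the one that appears, in the
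variable $\tau$, in Lemma~\ref{lem:cubic} below. Hence $\varepsilon<1$ and
$\varepsilon(1)=1-\mu/3$. Moreover, $\varepsilon$ is constant if $a=b$, and it
is strictly decreasing in $v$ if $a\neq b$. In the exceptional case
$\varepsilon\equiv0$, so $K$ and $g$ are constant. In all other cases
$\varepsilon$ has at most one zero.

If $\mu\leq3$, then $\varepsilon>0$ on $(0,1)$. So $K$ is strictly decreasing,
$M<K$, and $g'>0$ by~\eqref{eq:M}. If $\mu>3$, then $M'(1)=K'(1)/2>0$, so
$g'(1)<0$. This proves~(a).

For~(b), fix $v$ with $g'(v)\geq0$, and put
\[
y=\frac{M(v)}{K(v)},\qquad
z=-(1-v)\frac{K'(v)}{K(v)}=\frac{1-v}{v}\,\varepsilon(v).
\]
By~\eqref{eq:M}, $y\leq1$. If $\varepsilon(v)\leq0$, then $K$ would be strictly
increasing on $[v,1]$, forcing $y>1$. So $0<\varepsilon(v)<1$ and $z>0$. For
$w=v+s(1-v)$ with $0\leq s\leq1$, the monotonicity of $\varepsilon$ and
Bernoulli's inequality give
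\[
K(w)/K(v)\geq(w/v)^{-\varepsilon(v)}\geq(1+sz/2)^{-2}.
\]
Integrating over $s$, we get $y\geq2/(2+z)$, that is, $yz\geq2(1-y)$. Now
$g''=-\frac14M^{-5/2}(2MM''-3M'^2)$, and~\eqref{eq:M} shows that
\[
\frac{(1-v)^2}{K^2}\,\big(2MM''-3M'^2\big)=2yz-4y(1-y)-3(1-y)^2 .
\]
The right-hand side is at least $(1-y)^2>0$ if $y<1$, and it equals $2z>0$ if
$y=1$. Hence $g''(v)<0$.
\end{proof}

\begin{lem}\label{lem:cubic}
Let $N=B^{-2}$ and $\varepsilon=1+N''/(2N')$, as functions of $\tau\geq0$. Then
$\varepsilon(0)=1-\mu/3$ and $\varepsilon<1$. Moreover, $\varepsilon$ is
constant if $a=b$, and strictly increasing otherwise.
\end{lem}

\begin{proof}
By~\eqref{eq:origin} and the monotonicity of $X_\pm$, the function $N$ is
analytic on $[0,\infty)$ and $N'>0$. Let $\bar x$ be the mean of the roots of
$f$, and write
\[
f(\bar x+\xi)=\ell\,(\xi^3-P\xi-R),\qquad \xi_\pm=X_\pm-\bar x .
\]
Then $\mu=\sum_if'(x_i)=3\ell P$. Also, $R=0$ if and only if $x_2=\bar x$, that
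is, $a=b$. Replacing $(\xi_+,\xi_-)$ by $(-\xi_-,-\xi_+)$ changes the sign of
$R$ and preserves $B$, so we may assume $R\geq0$. Put $\delta=\xi_++\xi_-$. The
difference and the sum of the two equations~\eqref{eq:cubic} read
\begin{align}
N'&=\tfrac12\ell-\tfrac23\mu N+\tfrac32\ell\,N\delta^2,\label{eq:N}\\
\delta'&=2\ell R+\ell\,\delta\,\big(P-\tfrac34B^2-\tfrac14\delta^2\big).
\label{eq:delta}
\end{align}
Since $N\,\dd/\dd N=-\frac12B\,\dd/\dd B$, differentiating~\eqref{eq:N} gives
\begin{equation}\label{eq:eps}
\varepsilon=1-\frac\mu3+\frac{3\ell}4\cdot\frac{\dd(N\delta^2)}{\dd N}
=1-\frac\mu3+\frac{3\ell}4\,\delta\,\Big(\delta-B\frac{\dd\delta}{\dd B}\Big).
\end{equation}

If $R=0$, then $\xi_-=-\xi_+$, so $\delta\equiv0$ and
$\varepsilon\equiv1-\mu/3$. Let $R>0$. Equations~\eqref{eq:origin}
and~\eqref{eq:delta} force $\delta(0)=0$ and $\delta'(0)=\frac45\ell R>0$. In
particular $N\delta^2=O(\tau^3)$, and $\varepsilon(0)=1-\mu/3$. At a positive
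zero of $\delta$ we would have $\delta'=2\ell R>0$, so there is no first such
zero, and $\delta>0$ on $(0,\infty)$.

Next, $\xi_\pm''=-f'(X_\pm)\,\xi_\pm'$ and $f'(X_+)-f'(X_-)=3\ell B\delta$.
Therefore
\[
\frac{\dd^2\delta}{\dd B^2}
=\frac{2\,(\xi_-''\xi_+'-\xi_+''\xi_-')}{B'^3}
=\frac{6\ell B\delta\;\xi_+'\xi_-'}{B'^3}>0,
\]
because $\xi_+'<0<\xi_-'$ and $B'<0$. As a function of $B\in(\omega,\infty)$,
$\delta$ is thus positive and strictly convex, and it tends to $0$ at infinity.
It follows that $\delta$ and $\delta-B\,\dd\delta/\dd B$ are both positive and
strictly decreasing in $B$. By~\eqref{eq:eps}, $\varepsilon$ is strictly
increasing in $\tau$.

Finally, in either case, $\varepsilon(\tau_0)\geq1$ would give $N''\geq0$ on
$[\tau_0,\infty)$. Then $N$ would be unbounded, whereas $N<\omega^{-2}$.
\end{proof}

\begin{lem}\label{lem:second}
Let $g$ be of class $C^2$ on $(0,1]$, and define $T$ by~\eqref{eq:T}. Then, for
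$0<h<1$,
\[
T''(h)=\frac{2h}{(1-h^2)^2}\int_{h^2}^1g''(v)\,
\frac{(1-v)^{3/2}}{\sqrt{v-h^2}}\,\dd v .
\]
In particular, $T''(h)<0$ whenever $g'(v)<g'(h^2)$ for all $v\in(h^2,1)$.
\end{lem}

\begin{proof}
Write $D=h^2\cos^2\varphi+\sin^2\varphi$ and $v=h^2/D$, and denote partial
derivatives by subscripts. Then
\[
v_h=\frac{2h\sin^2\varphi}{D^2},\qquad
v_\varphi=-\frac{2h^2(1-h^2)\sin\varphi\cos\varphi}{D^2},\qquad
1-v=\frac{(1-h^2)\sin^2\varphi}{D}.
\]
Differentiating $\int_0^\varphi v=h\arctan(h^{-1}\tan\varphi)$ twice in $h$
shows that $v_{hh}=W_\varphi$, where $W=-2\sin^3\varphi\cos\varphi/D^2$. Since
$W$ vanishes at $0$ and $\pi/2$, an integration by parts gives
\[
T''(h)=\int_0^{\pi/2}g''(v)\,\big(v_h^2-Wv_\varphi\big)\,\dd\varphi,
\]
in which
\[
v_h^2-Wv_\varphi=\frac{4h^2\sin^4\varphi}{D^3}=\frac{4v(1-v)^2}{(1-h^2)^2}.
\]
Returning to the variable $v$ as in~\eqref{eq:T} proves the identity. The
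kernel $\kappa(v)=(1-v)^{3/2}(v-h^2)^{-1/2}$ is strictly decreasing and
vanishes at $v=1$. A second integration by parts turns $\int g''\kappa\,\dd v$
into $\int(g'(v)-g'(h^2))\,|\kappa'(v)|\,\dd v$, which proves the last
assertion.
\end{proof}

\begin{rem}
Theorem~\ref{thm:shape} also describes the immersed solutions
of~\eqref{eq:main}. Let $n$ and $k$ be coprime. The closed curves with rotation
index $n$ whose support function has $k$ maxima correspond to the solutions of
$\Theta(t)=\pi n/k$. Outside the exceptional pairs, there are thus at most two
of them up to rotation. There are two exactly when case~(iii) holds and
\[
\max\{\pi/\sqrt\ell,\ \pi\omega/2\}<\pi n/k<\max\Theta .
\]
By Theorem~\ref{thm:count}, this never happens for $n=1$.
\end{rem}

\begin{rem}
Case~(i) of Theorem~\ref{thm:shape} can be read off from the closed form alone.
Binet's formula for $\log\Gamma$ gives
$\Phi(\sigma)=\Theta(0^+)\exp\int_0^\infty e^{-\sigma t}\nu(t)\,\dd t$, with
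\[
2t\,\nu(t)=\coth\frac{at}2+\coth\frac{bt}2-\coth\frac{ct}2-\tanh\frac t2 .
\]
By~\eqref{eq:laplace}, $\Theta'/\Theta(0^+)$ is the series of convolution
powers $\sum_{n\geq1}\nu^{*n}/n!$. Since $x\mapsto\coth(1/x)$ is strictly
convex on $(0,\infty)$ and $1/a+1/b=1/c$, we have
$2t\,\nu(t)\geq\tanh(ct/2)-\tanh(t/2)$, with equality only if $a=b$. So every
term of the series is positive when $c\geq1$ and $(p,q)$ is not exceptional.
\end{rem}

\end{document}
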